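\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\YQ}{\mathrm{Y}(\mathfrak{q}_n)}
\newcommand{\YA}{\mathrm{Y}(\mathfrak{gl}_{n|n})}
\newcommand{\UQ}{\mathrm{U}_q(\widehat{\mathfrak{q}}_n)}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rc}{\check{R}}
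\newcommand{\Sc}{\check{\mathsf{S}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bbox}{\mathop{\boxtimes}}

\begin{document}
\title{Tensor Equivalences for the Queer Super-Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the rigid tensor category generated by the vector representations of the queer super-Yangian $\YQ$. It is a product of factors indexed by orbits of spectral parameters. We prove that all but two of the factors are tensor equivalent to the corresponding factor for $\YA$. We also prove that the same factors, with each exceptional one taken twice, make up the corresponding category for the quantum queer loop superalgebra $\UQ$. The results hold for the standard coproducts, for all $n\geqslant1$ and all $q$ that are not roots of unity, and the equivalences preserve characters. The proofs rest on a rigidity theorem for R-matrices and on a localization theorem which recovers a tensor category from its polynomial part without a determinant.
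\bigskip

\noindent\textit{MSC(2020):} 17B37, 18M05, 20C08.
\bigskip

\noindent\textit{Keywords:} Super-Yangian; Queer Superalgebra; Quantum Loop Superalgebra; Tensor Category; Drinfeld Twist.
\end{abstract}

\section{Introduction}

The Yangian and the quantum loop algebra of a simple Lie algebra have closely related finite-dimensional representations. Gautam and Toledano Laredo turned this relation into an equivalence between suitable categories of modules \cite{GTL16}, compatible with the deformed Drinfeld coproducts \cite{GTL17}. Their construction solves difference equations whose coefficients are the commuting Cartan currents of the Drinfeld presentation.
\medskip

Much is also known for the general linear Lie superalgebra. The finite-dimensional irreducible modules of $\mathrm{Y}(\mathfrak{gl}_{m|n})$ were classified by Zhang \cite{Zh96}, and its skew representations and Drinfeld functor were studied by Lu and Mukhin \cite{LM20}. Stukopin \cite{S18} compared this super-Yangian with the quantum loop superalgebra. Kwon and Lee \cite{KL20} related the polynomial modules of the latter to those of ordinary quantum affine algebras.
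\medskip

The queer super-Yangian $\YQ$ is due to Nazarov, who constructed many of its irreducible modules from degenerate affine Sergeev algebras \cite{N99}. The irreducible modules for $n=1$ were classified by Poletaeva and Serganova \cite{PS21}. The trigonometric counterpart $\UQ$ was introduced by Chen and Guay \cite{CG12}, building on \cite{Ol92,JN99}. With a view to representation theory, Chang and Wang \cite{CW25} found a Drinfeld presentation of $\YQ$. Liu, Molev and Zhang \cite{LMZ25,LMZ26} have since obtained parallel results on the central elements of the two superalgebras.
\medskip

Two features separate the queer case from the others. The R-matrix does not depend on the difference of the spectral parameters alone, so shifting the spectral parameter is not an automorphism. Moreover, the Cartan part of the presentation in \cite{CW25} is $\mathrm{Y}(\mathfrak{q}_1)^{\otimes n}$, which is not supercommutative. The method of \cite{GTL16} therefore does not carry over. We are left with two questions. Do $\YQ$ and $\UQ$ have the same representation theory? How much of that theory is new, compared with the general linear case?
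\medskip

We answer both questions for \emph{rational} modules. As for algebraic groups, these are the modules obtained from the vector representations $V(z)$, and their jets in $z$, by taking tensor products, duals, direct sums and subquotients. They form a rigid tensor category $\Rat$. Let $\mathcal{A}_n$ be the part of $\Rat(\YA)$ generated by the parameters $z\in\ZZ$. Our main result, Theorem~\ref{thm:main}, gives tensor equivalences
\begin{equation}\label{eq:intro}
\Rat(\YQ)\simeq\mathcal{B}_n\boxtimes\mathcal{C}_n\boxtimes\bbox_{X}\mathcal{A}_n,
\qquad
\Rat(\UQ)\simeq\mathcal{B}_n^{\boxtimes2}\boxtimes\mathcal{C}_n^{\boxtimes2}\boxtimes\bbox_{X}\mathcal{A}_n .
\end{equation}
Here $X$ runs over the generic orbits of spectral parameters. The exceptional factors $\mathcal{B}_n$ and $\mathcal{C}_n$ are generated by the $\YQ$-modules $V(z)$, and their jets, with $z^2=k(k+1)$ and $z^2=k^2-\frac14$ respectively, where $k\in\ZZ$. Thus the two queer quantum groups have the same building blocks. Outside the exceptional orbits, every question about characters, submodules or tensor products of rational modules becomes a question about $\YA$.
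\medskip

The category $\Rat(\YQ)$ contains all the modules constructed in \cite[Section~5]{N99} and their duals, and its objects separate the elements of $\YQ$ \cite[Proposition~2.2]{N99}. It does not contain every finite-dimensional module. For example, modules with non-integral weights are not rational, and we prove nothing about them.
\medskip

Our approach uses the RTT presentation and has two parts. The first treats polynomial modules, which are obtained without taking duals. After a local change of spectral parameter, the three R-matrices can be joined by continuous families, and we show that the monoidal category of polynomial modules is constant along such a family. The second part passes from polynomial to rational modules. For $\mathfrak{gl}_n$ one would invert the quantum determinant, but there is no polynomial determinant here. We show that every rational module becomes polynomial after tensoring with some nonzero polynomial module, and that this property alone determines the rational category from the polynomial one.
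\medskip

The first part draws on several earlier ideas. The comparison of completed Hecke algebras by rescaling intertwiners is due to Lusztig \cite{L89}. Its Hecke--Clifford version is due to Kang, Kashiwara and Tsuchioka \cite{KKT16}, whose diagrams $A_\infty$, $B_\infty$, $C_\infty$ explain the letters in \eqref{eq:intro}. Hecke-type actions on completed tensor spaces were built from R-matrices in \cite{KKK18}; see Endo \cite{E26} for quiver Hecke--Clifford superalgebras. The appearance of $\mathfrak{gl}_{n|n}$ is analogous to the description of the type A blocks of category $\mathcal{O}$ for $\mathfrak{q}_n$ by Brundan and Davidson \cite{BD17}. The second part is modeled on the construction of rings of quotients from maps defined on ideals. It differs from the localizations of \cite{KKK18,KKOP21} in that the denominators do not become invertible.
\medskip

Further directions: It remains to extend \eqref{eq:intro} beyond rational modules. It would also be useful to express our functors in the Drinfeld generators of \cite{CW25}, since the twists constructed here are not explicit.
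\medskip

Section~\ref{se:def} introduces the three superalgebras and their categories of modules. Section~\ref{se:dc} proves a double centralizer theorem in all ranks. In Sections~\ref{se:local} and \ref{se:rigid} we compare the polynomial categories. Section~\ref{se:loc} contains the localization theorem, whose hypothesis is verified in Section~\ref{se:den}. The main theorem is assembled in Section~\ref{se:main}.
\medskip

{\bf Notations and terminologies:}
We work over $\CC$. We fix $q\in\CC^\times$ which is not a root of unity, together with a logarithm of $q$, and put $\varepsilon=q-q^{-1}$. Modules are $\ZZ_2$-graded, morphisms are even, $\Pi$ is the parity change, and tensor products obey the sign rule. Subscripts on operators indicate tensor factors. A finite-dimensional module $M$ over a Hopf superalgebra with bijective antipode has two duals, $M^\vee$ and $M^*$, with morphisms
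$$M\otimes M^\vee\to\CC\to M^\vee\otimes M,\qquad M^*\otimes M\to\CC\to M\otimes M^*.$$
They satisfy $(M^\vee)^*\cong M\cong(M^*)^\vee$. If $\cT_i$ are categories of modules over Hopf superalgebras $U_i$, then $\boxtimes_i\cT_i$ is the category of $\bigotimes_iU_i$-modules that are subquotients of finite direct sums of outer tensor products $\boxtimes_iM_i$, with $M_i\in\cT_i$ almost all trivial.

\section{The Queer Super-Yangian and Its Relatives}\label{se:def}

In this section we set up a common notation for the three superalgebras.

Let $V=\CC^{n|n}$ have the basis $v_i$, $i\in\{\pm1,\ldots,\pm n\}$, where the parity $|i|$ is odd exactly when $i<0$. We say that $v_{\pm a}$ has \emph{color} $a$. Counting colors grades $V^{\otimes d}$ by \emph{weights} in $\ZZ^n$. Put
$$\mathsf{P}=\sum_{i,j}(-1)^{|j|}\mathsf{E}_{ij}\otimes\mathsf{E}_{ji},\qquad
J=\sum_i(-1)^{|i|}\mathsf{E}_{i,-i},\qquad
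\mathsf{Q}=J_1J_2\mathsf{P}=\sum_{i,j}(-1)^{|j|}\mathsf{E}_{ij}\otimes\mathsf{E}_{-j,-i}.$$
Then $J^2=-1$. Olshanski's matrix is
$$\mathsf{S}=\sum_{i,j}q^{(-1)^{|j|}(\delta_{ij}+\delta_{i,-j})}\mathsf{E}_{ii}\otimes\mathsf{E}_{jj}
+\varepsilon\sum_{i>j}(-1)^{|j|}(\mathsf{E}_{ij}+\mathsf{E}_{-i,-j})\otimes\mathsf{E}_{ji}.$$
By \cite{Ol92}, the operator $\Sc=\mathsf{PS}$ satisfies
\begin{equation}\label{eq:HC}
\Sc^2=1+\varepsilon\Sc,\qquad \Sc J_1=J_2\Sc .
\end{equation}

We consider three cases:
\begin{align*}
&(\mathrm{A})&U&=\YA,&R(u,v)&=1-\frac{\mathsf{P}}{u-v};\\
&(\mathrm{Q})&U&=\YQ,&R(u,v)&=1-\frac{\mathsf{P}}{u-v}-\frac{\mathsf{Q}}{u+v};\\
&(\mathrm{Q}_q)&U&=\UQ,&R(u,v)&=\mathsf{PSP}+\frac{\varepsilon\mathsf{P}}{uv^{-1}-1}+\frac{\varepsilon\mathsf{Q}}{uv-1}.
\end{align*}
The last matrix is $\mathsf{P}S(v,u)\mathsf{P}$ in the notation of \cite[(2.7)]{LMZ26}. All three satisfy the Yang--Baxter equation \cite{N99,JN99}. The superalgebra $U$ is generated by the coefficients of $T(u)=\sum_{i,j}\mathsf{E}_{ij}\otimes t_{ij}(u)$, where $t_{ij}(u)=\sum_{r\geqslant0}t_{ij}^{(r)}u^{-r}$, subject to
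\begin{equation}\label{eq:RTT}
R(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u,v).
\end{equation}
In cases (A) and (Q) one imposes $t^{(0)}_{ij}=\delta_{ij}$, and in case (Q) also $t_{ij}(-u)=t_{-i,-j}(u)$. In case $(\mathrm{Q}_q)$ one imposes $t_{ij}^{(0)}=0$ for $i>j$ and $t^{(0)}_{ii}t^{(0)}_{-i,-i}=1$. The matrix coproduct makes $U$ a pointed Hopf superalgebra, so its antipode is bijective.

The spectral parameter lives on a curve $\mathbb{X}$, which carries the following data.
$$\begin{array}{c|c|c|c|c|c}
&\mathbb{X}&\bar u&\alpha(u,v)&\pi(u)&\kappa(s)\\ \hline
(\mathrm{A})&\CC&&-1/(u-v)&u&s\\
(\mathrm{Q})&\CC&-u&-1/(u-v)&u^2&s^2-\frac14\\
(\mathrm{Q}_q)&\CC^\times&u^{-1}&\varepsilon v/(u-v)&u+u^{-1}&2(q^{2s}+q^{-2s})/(q+q^{-1})
\end{array}$$
\emph{In case} (A), \emph{all terms and conditions involving $J$ or the involution $u\mapsto\bar u$ are to be omitted.} In cases (A) and (Q) we read $\Sc$ as $\mathsf{P}$. Then $\Rc(u,v):=R(u,v)\mathsf{P}$ is given by
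\begin{equation}\label{eq:Rcheck}
\Rc(u,v)=\Sc+\alpha(u,v)+\alpha(u,\bar v)J_1J_2 .
\end{equation}

\begin{lemma}\label{lem:R}
The following identities hold:
\begin{gather}
\Rc_{12}(u,v)\Rc_{23}(u,w)\Rc_{12}(v,w)=\Rc_{23}(v,w)\Rc_{12}(u,w)\Rc_{23}(u,v),\label{eq:braid}\\
\Rc(u,v)\Rc(v,u)=\rho(u,v),\label{eq:unit}\\
\Rc(u,v)J_1=J_2\Rc(u,\bar v),\qquad \Rc(u,v)J_2=J_1\Rc(\bar u,v).\label{eq:equiv}
\end{gather}
If $\pi(u)=\kappa(s)$ and $\pi(v)=\kappa(t)$, the scalar $\rho$ is given by
\begin{equation}\label{eq:rho}
\rho(u,v)=\frac{(\kappa(s+1)-\kappa(t))(\kappa(s-1)-\kappa(t))}{(\kappa(s)-\kappa(t))^2}.
\end{equation}
\end{lemma}
\begin{proof}
The first identity is the Yang--Baxter equation. For the others, take $\varepsilon=0$ in cases (A) and (Q). From \eqref{eq:HC} we get
$$\Sc J_2=J_1\Sc+\varepsilon(J_2-J_1),\qquad \Sc J_1J_2+J_1J_2\Sc=\varepsilon(J_1J_2-1).$$
Together with $\alpha(v,u)=\alpha(\bar u,\bar v)=-\varepsilon-\alpha(u,v)$, these give \eqref{eq:equiv}. They also give \eqref{eq:unit} with $\rho=1-a(a+\varepsilon)-b(b+\varepsilon)$, where $a=\alpha(u,v)$ and $b=\alpha(u,\bar v)$. Put $x=\pi(u)$ and $y=\pi(v)$. In the three cases, $(x-y)^2\rho$ equals
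\begin{equation}\label{eq:num}
(x-y)^2-1,\qquad (x-y)^2-2(x+y),\qquad (x-y)^2-\varepsilon^2(xy-4).
\end{equation}
For $x=\kappa(s)$, the roots of this polynomial in $y$ are $\kappa(s\pm1)$.
\end{proof}

For $\xi\in\CC$ we call
$$X_\xi=\{u\in\mathbb{X}\mid \pi(u)\in\kappa(\xi+\ZZ)\}$$
an \emph{orbit}. The orbits partition $\mathbb{X}$. They are the classes of the equivalence relation generated by $u\sim\bar u$ and by the vanishing of \eqref{eq:num}. If $u$ and $v$ lie in different orbits, then $\Rc$ is regular and invertible at $(u,v)$.

We call $X_\xi$ \emph{generic} if $2\xi\notin\ZZ$ in case (Q), and if $q^{4\xi}\notin q^{2\ZZ}$ in case $(\mathrm{Q}_q)$. In case (A) all orbits are generic. The remaining orbits are $X_0,X_{1/2}$ in case (Q), and $\pm X_0,\pm X_{1/2}$ in case $(\mathrm{Q}_q)$.

The assignment $T(u)\mapsto R(u,x)$, expanded at $u=\infty$, makes $V\otimes\CC[\mathbb{X}]$ a $U$-module, where $x$ is the coordinate on $\mathbb{X}$. Let $V_k(z)$ be its quotient by $(x-z)^k$. The modules $V(z)=V_1(z)$ are the \emph{vector representations}.

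\begin{definition}
Let $X$ be a union of orbits. The category $\Pol_X(U)$ of \emph{polynomial} modules is the smallest full subcategory of $U$-modules that contains $\CC$, $\Pi\CC$ and all $V_k(z)$ with $z\in X$, and is closed under finite direct sums, subquotients and tensor products. The category $\Rat_X(U)$ of \emph{rational} modules is the smallest such subcategory that is also closed under both duals. We omit $X$ when $X=\mathbb{X}$.
\end{definition}

Rational modules are graded by weights, which can be read from the action of the $t_{ii}^{(1)}$, or of the $t_{ii}^{(0)}$ in case $(\mathrm{Q}_q)$. The \emph{character} of $M$ is $\sum_{\nu\in\ZZ^n}(\dim M_\nu)x^\nu$. In case (A), this is the usual character with the even and odd variables identified.

\section{A Double Centralizer Theorem}\label{se:dc}

In this section we determine the image of $U$ on tensor space. No restriction on the rank is made.

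Let $\cO_d=\CC[\mathbb{X}^d]$, with coordinates $z_1,\ldots,z_d$. Let $\sigma_i$ interchange $z_i$ and $z_{i+1}$, and let $\iota_i$ replace $z_i$ by $\bar z_i$. These generate a finite group $\Gamma_d$, and $\cO_d$ is free of finite rank over the polynomial ring $Z_d=\cO_d^{\Gamma_d}$. The superalgebra $U$ acts on $\TT_d=V^{\otimes d}\otimes\cO_d$ by
$$T(u)\mapsto R_{01}(u,z_1)\cdots R_{0d}(u,z_d).$$
On $V^{\otimes d}\otimes\CC(z_1,\ldots,z_d)$ define
$$c_i=J_i\iota_i,\qquad \Phi_i=\Rc_{i,i+1}(z_i,z_{i+1})\sigma_i .$$
By Lemma~\ref{lem:R}, these operators supercommute with $U$, the $\Phi_i$ satisfy the braid relations, and
\begin{equation}\label{eq:K}
\begin{gathered}
c_i^2=-1,\qquad c_ic_j=-c_jc_i\ \ (i\neq j),\qquad c_if=\iota_i(f)c_i,\\
\Phi_i^2=\rho(z_i,z_{i+1}),\qquad \Phi_ic_j=c_{\sigma_i(j)}\Phi_i,\qquad \Phi_if=\sigma_i(f)\Phi_i
\end{gathered}
\end{equation}
for every function $f$. By \eqref{eq:Rcheck}, the poles cancel in
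\begin{equation}\label{eq:tau}
\tau_i=\Phi_i-\alpha(z_i,z_{i+1})-\alpha(z_i,\bar z_{i+1})c_ic_{i+1}.
\end{equation}
Thus $\tau_i$ preserves $\TT_d$, and it acts on constant tensors by $\Sc_{i,i+1}$. Let $\cS_d$ be the superalgebra of $\cO_d$-linear endomorphisms of $\TT_d$ that supercommute with all $c_i$ and $\tau_i$, or equivalently with all $c_i$ and $\Phi_i$.

\begin{theorem}\label{thm:dc}
The homomorphism $U\to\cS_d$ is surjective for all $n$ and $d$.
\end{theorem}
\begin{proof}
Let $\cU$ be its image.

{\bf Cases (A) and (Q).} We use the filtration by degree in the $z_i$, as in \cite{N99}. Let $B$ be the supercommutant of $c_1$ in $\End(V)[z]$. The leading term of an element of $\cS_d$ lies in $(B^{\otimes d})^{\mathfrak{S}_d}$. The leading terms of the generators $t_{ij}^{(r)}$ are the sums $b_1+\cdots+b_d$, where $b$ runs through a spanning set of $B$. In characteristic zero such sums generate $(B^{\otimes d})^{\mathfrak{S}_d}$. Induction on the degree gives $\cU=\cS_d$.

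\medskip
{\bf Case $(\mathrm{Q}_q)$ with $n>d$.} This step follows the ideas of \cite{CP96,CG12}. Let $\omega=(1^d,0^{n-d})$ and $w=v_{-1}\otimes\cdots\otimes v_{-d}$. The $t_{ij}^{(0)}$ with $i,j$ of equal sign give the standard action of $\mathrm{U}_q(\mathfrak{gl}_n)$ on the first factor of $V^{\otimes d}=(\CC^n)^{\otimes d}\otimes(\CC^{1|1})^{\otimes d}$. Since $q$ is not a root of unity, $(\CC^n)^{\otimes d}$ is semisimple, each of its constituents has the weight $\omega$, and it is generated by any product of $d$ distinct basis vectors \cite{J86,CP96}. Hence $\cU$ contains the weight projections $1_\nu$, and
\begin{equation}\label{eq:jimbo}
1\in\cU1_\omega\cU,\qquad V_{\bar1}^{\otimes d}\subseteq\cU w.
\end{equation}

Let $H$ be the algebra generated by $\cO_d$, the $c_i$ and the $\tau_i$. If $x,y\in V$ have different colors, then $\Sc(x\otimes y)$ is $\pm y\otimes x$ plus terms with the colors in their original order. It follows that $Hw=1_\omega\TT_d$.

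Put $D=\{h\in H\mid hw\in\cU w\}$. This is a subalgebra, because $H$ supercommutes with $\cU$. It contains each $\tau_i$, by \eqref{eq:jimbo} and because $\Sc$ preserves $V_{\bar1}\otimes V_{\bar1}$.

Now apply $t_{ij}(u)$ to $w$, where $i=\pm d$ and $j=\pm(d+1)$. On two factors of different colors, $R$ is the identity plus terms which interchange the colors. The color $d$ occurs only in the last factor of $w$, so $t_{ij}(u)$ acts on that factor alone. For $r\geqslant1$ it does so by
$$t_{ij}^{(r)}\mapsto\pm\varepsilon\left(z_d^{\,r}\mathsf{E}_{ji}+z_d^{-r}\mathsf{E}_{-j,-i}\right).$$
The same holds when we next change the color $d+1$ back to $d$. Therefore $\cU w$ contains $z_d^{\,k}w$ and $z_d^{\,k}c_dw$ for all $k\in\ZZ$, so $z_d^{\pm1},c_d\in D$.

Set $\tau_i'=\tau_i-\varepsilon c_ic_{i+1}$. Substituting \eqref{eq:tau} and using \eqref{eq:K}, we obtain the following relations of the affine Hecke--Clifford superalgebra \cite{JN99}:
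$$\tau_i^2=1+\varepsilon\tau_i,\qquad (\tau_i')^2=1+\varepsilon\tau_i',\qquad \tau_ic_i=c_{i+1}\tau_i,\qquad \tau_i'z_i\tau_i=z_{i+1}.$$
They show that all $c_i$ and $z_i^{\pm1}$ lie in $D$. Thus $1_\omega\TT_d\subseteq\cU w$. An element of $1_\omega\cS_d1_\omega$ is determined by its value on $w$, so it lies in $\cU$. By \eqref{eq:jimbo}, $\cS_d=\cU1_\omega\cS_d1_\omega\cU=\cU$.

\medskip
{\bf Case $(\mathrm{Q}_q)$ in general.} Add colors to obtain $V'=V\oplus V''$ with more than $d$ colors, and use primes for the objects attached to $V'$. The projection $e:\TT_d'\to\TT_d$ lies in $\cS_d'$, so $\cS_d=e\cS_d'e=e\,\cU'e$. Write
$$T'(u)=\begin{pmatrix}A(u)&B(u)\\C(u)&D(u)\end{pmatrix}$$
with respect to $V\oplus V''$. On $\TT_d$ we have $A(u)=T(u)$, $C(u)=0$ and $D(u)=1$. The blocks $A$ and $D$ preserve the number of tensor factors in $V''$, and $B$ raises it by one. Three block components of \eqref{eq:RTT} read
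\begin{align*}
C_1(u)A_2(v)&=A_2(v)C_1(u)\bullet{}-{}\bullet A_1(u)C_2(v),\\
C_1(u)B_2(v)&=B_2(v)C_1(u)+A_2(v)D_1(u)\bullet{}-{}\bullet A_1(u)D_2(v),\\
C_2(v)D_1(u)&={}\bullet D_1(u)C_2(v)-D_2(v)C_1(u)\bullet{},
\end{align*}
where each $\bullet$ is a block of $R'(u,v)$. So a product of entries of $T'(u_1),\ldots,T'(u_k)$ is a $\CC(u_1,\ldots,u_k)$-linear combination of products in which all entries of $C$ stand on the right. After multiplication by $e$ on both sides, only products of entries of $A$ and $D$ survive. Expanding in the region $|u_1|\gg\cdots\gg|u_k|\gg1$ and comparing coefficients gives $e\,\cU'e=\cU$.
\end{proof}

\section{Local R-matrices}\label{se:local}

We now describe $\Pol_X(U)$ using only the germs of $\Rc$ along $X^2$.

\begin{definition}
Let $X$ be a subset of $\CC$ or $\CC^\times$. A \emph{local R-matrix of type} A on $X$ is a collection of meromorphic germs $\Rc(u,v)$, one at each point of $X^2$, with values in the even weight-preserving endomorphisms of $V\otimes V$. It must satisfy \eqref{eq:braid}, and \eqref{eq:unit} for some nonzero scalar germs $\rho$. For \emph{type} Q we also require that $X$ be stable under the involution and that \eqref{eq:equiv} hold.
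\end{definition}

For $\mathbf{z}\in X^d$, let $\widehat{\cO}_{\mathbf z}$ be the complete local ring at $\mathbf z$, and put
$$\TT_{\mathbf z}=V^{\otimes d}\otimes\widehat{\cO}_{\mathbf z},\qquad
\mathcal{E}_d=\prod_{\mathbf z\in X^d}\End(V^{\otimes d})\otimes\widehat{\cO}_{\mathbf z}.$$
After passing to fraction fields, the $\Phi_i$, and in type Q the $c_i$, act on $\bigoplus\TT_{\mathbf z}$ and satisfy \eqref{eq:K}. Let $\cS_d(\Rc)$ be their supercommutant in $\mathcal{E}_d$. It is a closed subalgebra of a linearly compact superalgebra. It does not change if $\Rc$ is multiplied by nonzero scalar germs, and it does not depend on the local coordinates.

We have $\mathcal{E}_{d+e}=\mathcal{E}_d\widehat\otimes\mathcal{E}_e$, and the completed tensor product of linearly compact spaces is exact. Hence $\cS_d(\Rc)\widehat\otimes\cS_e(\Rc)$ is the supercommutant of all the above operators except $\Phi_d$. In particular,
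$$\cS_{d+e}(\Rc)\subseteq\cS_d(\Rc)\widehat\otimes\cS_e(\Rc).$$
Let $\cP(\Rc)$ be the direct sum over $d\geqslant0$ of the categories of finite-dimensional continuous $\cS_d(\Rc)$-modules. Restriction along these inclusions makes it a monoidal category. Its objects are graded by the weight idempotents $1_\nu\in\cS_d(\Rc)$.

\begin{proposition}\label{prop:local}
In each of the three cases, and for each union of orbits $X$, pullback to $U$ identifies $\cP(\Rc|_X)$ with the monoidal category $\Pol_X(U)$. Its objects of degree $d$ are the finite-dimensional $\cS_d$-modules whose support over $Z_d$ lies in $X^d/\Gamma_d$.
\end{proposition}
\begin{proof}
The algebra $\cS_d$ is the kernel of a map between finitely generated $Z_d$-modules. By flatness of completion, $\cS_d(\Rc|_X)$ is the product of the completions of $\cS_d$ at the points of $X^d/\Gamma_d$. The topologies agree by the Artin--Rees lemma. This proves the second assertion.

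The annihilator of such a module contains the annihilator of $\TT_d/I\TT_d$ for some cofinite ideal $I\subset Z_d$ supported in $X^d/\Gamma_d$. So the module is a subquotient of a direct sum of copies of $\TT_d/I\TT_d$ and of its parity shift, and these are polynomial. Conversely, a product $V_{k_1}(z_1)\otimes\cdots\otimes V_{k_d}(z_d)$ with $z_i\in X$ is a continuous module. By Theorem~\ref{thm:dc}, submodules and morphisms over $U$ and over $\cS_d$ coincide. Different degrees are separated by weights. The tensor products agree by the definition of the coproduct.
\end{proof}

We call a linear monoidal equivalence \emph{good} if it preserves characters, commutes with $\Pi$, and matches the vector representations of the two categories.

\begin{lemma}\label{lem:twist}
Let $\Rc$ and $\Rc'$ be local R-matrices of the same type on $X$. Suppose that for each $d$ there is an even invertible weight-preserving $g_d\in\mathcal{E}_d$ which commutes with the $c_i$ and satisfies $g_d\Phi_i=\Phi_i'g_d$ for all $i$. Then there is a good equivalence $\cP(\Rc)\simeq\cP(\Rc')$.
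\end{lemma}
\begin{proof}
We may take $g_0=g_1=1$. For an $\cS_d(\Rc)$-module $M$, let $\Psi(M)$ be the same space, with $a\in\cS_d(\Rc')$ acting as $g_d^{-1}ag_d$. The element
$$F_{d,e}=g_{d+e}^{-1}(g_d\otimes g_e)$$
commutes with the $c_i$ and with the $\Phi_i$ for $i\neq d$. It therefore lies in $\cS_d(\Rc)\widehat\otimes\cS_e(\Rc)$, and it defines a natural isomorphism $\Psi(M)\otimes\Psi(N)\to\Psi(M\otimes N)$. For three modules, both composites in the associativity axiom equal $g_{d+e+f}^{-1}(g_d\otimes g_e\otimes g_f)$.
\end{proof}

Thus the $F_{d,e}$ form a Drinfeld twist. No compatibility between the $g_d$ for different $d$ is needed.

\begin{proposition}\label{prop:decouple}
In each of the three cases there is a good equivalence $\Pol(U)\simeq\boxtimes_X\Pol_X(U)$, where $X$ runs over the orbits. In particular, $M\otimes N\cong N\otimes M$ if $M$ and $N$ are polynomial modules belonging to disjoint unions of orbits.
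\end{proposition}
\begin{proof}
Order the set of orbits totally. Define a local R-matrix $\Rc'$ on $\mathbb X$ as follows. At a point of $X\times X'$, it equals $\Rc$ if $X=X'$, it equals $\mathsf{P}$ if $X<X'$, and it equals $\rho\mathsf{P}$ if $X>X'$. Call $\mathbf z$ \emph{sorted} if the orbits of its coordinates weakly increase.

Between different orbits, $\Phi_i'$ is a scalar multiple of the flip of two factors together with their variables. So restriction to the sorted points identifies $\cS_d(\Rc')$ with the product of the algebras $\widehat\bigotimes_X\cS_{d_X}(\Rc|_X)$ over all decompositions $d=\sum d_X$. Let $\bigotimes_XU$ act on $\TT_{\mathbf z}$, with the copy indexed by $X$ acting on the factors for which $z_i\in X$. By Proposition~\ref{prop:local}, pullback identifies $\cP(\Rc')$ with the monoidal category $\boxtimes_X\Pol_X(U)$.

Given $\mathbf z$, let $w$ be the shortest permutation that sorts it. A reduced word for $w$ only crosses points of different orbits. The corresponding products $\Phi_w$ and $\Phi_w'$ are therefore isomorphisms $\TT_{\mathbf z}\to\TT_{w\mathbf z}$. Put $g_d=(\Phi_w')^{-1}\Phi_w$ on $\TT_{\mathbf z}$. This map is $\widehat{\cO}_{\mathbf z}$-linear and commutes with the $c_i$. We check that $g_d\Phi_i=\Phi_i'g_d$ on $\TT_{\mathbf z}$.

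If $z_i$ and $z_{i+1}$ lie in the same orbit, then $w$ also sorts $\sigma_i\mathbf z$, and $w\sigma_i=\sigma_jw$ is longer than $w$ for some $j$. The claim follows from the braid relations, since $\Phi_j=\Phi_j'$ on $\TT_{w\mathbf z}$. If the orbit of $z_i$ is the larger one, then $w=w'\sigma_i$, where $w'$ is shorter and sorts $\sigma_i\mathbf z$. Both sides then equal $(\Phi'_{w'})^{-1}\Phi_w$. The remaining case follows from this one, because $\Phi_i^2=(\Phi_i')^2=\rho(z_i,z_{i+1})$. Now apply Lemma~\ref{lem:twist}.
\end{proof}

\section{A Rigidity Theorem}\label{se:rigid}

In this section we show that $\cP(\Rc)$ is constant in suitable families. We then construct families joining the three cases.

Let $X\subseteq\CC$, with $\bar u=-u$ in type Q. Let $\Rc^{\mathrm{rat}}$ be the matrix of case (A) or of case (Q), according to the type. A local R-matrix $\Rc$ on $X$ is \emph{normalized} if it has the same scalar $\rho$ as $\Rc^{\mathrm{rat}}$, and $\Rc-\Rc^{\mathrm{rat}}$ is holomorphic at every point of $X^2$. A family of normalized R-matrices is \emph{continuous} if each Taylor coefficient of this difference is continuous.

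\begin{theorem}\label{thm:rigid}
If $\Rc_t$, $0\leqslant t\leqslant1$, is a continuous family of normalized local R-matrices on $X$, then there is a good equivalence $\cP(\Rc_0)\simeq\cP(\Rc_1)$.
\end{theorem}
\begin{proof}
Let $G_d$ be the Sergeev algebra, generated by the Clifford elements $c_i$ and the simple transpositions $s_i\in\mathfrak{S}_d$ which permute them. Let $H_d$ be generated by $G_d$ and $\CC[z_1,\ldots,z_d]$, with the relations
\begin{equation}\label{eq:H}
c_iz_j=(-1)^{\delta_{ij}}z_jc_i,\qquad s_iz_i-z_{i+1}s_i=1-c_ic_{i+1},\qquad s_iz_j=z_js_i\ \ (j\neq i,i+1).
\end{equation}
This is the degenerate affine Sergeev algebra. In type A we omit the $c_i$ and get the degenerate affine Hecke algebra. In both types $Z_d$ is central, and multiplication $\CC[z_1,\ldots,z_d]\otimes G_d\to H_d$ is bijective \cite[Chapters~3 and~14]{K05}.

Fix a $\Gamma_d$-orbit $\chi\subseteq X^d$ and a weight $\nu$. Put $M=\bigoplus_{\mathbf z\in\chi}1_\nu\TT_{\mathbf z}$.

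\medskip
{\bf Step 1:} each normalized $\Rc$ makes $M$ an $H_d$-module, with $s_i$ acting by \eqref{eq:tau}. This operator preserves $M$, since it does so for $\Rc^{\mathrm{rat}}$ and the difference is holomorphic.

Let $\mathcal K$ be the algebra generated by $\CC(z_1,\ldots,z_d)$ and symbols $c_i,\Phi_i$, subject to \eqref{eq:K} and the braid relations. Over $\CC(z_1,\ldots,z_d)$ it is spanned by the products of an ordered Clifford monomial and some $\Phi_w$. In the representation given by $\Rc^{\mathrm{rat}}$, these products are invertible and are semilinear for distinct field automorphisms. So that representation is faithful.

For $\Rc^{\mathrm{rat}}$, the $\tau_i$ satisfy \eqref{eq:H} and act on constants by the flips. They therefore give the action of the $s_i$ on the induced module
\begin{equation}\label{eq:induced}
\TT_d=H_d\otimes_{G_d}V^{\otimes d}.
\end{equation}
Hence all relations of $H_d$ hold in $\mathcal K$, and so they hold for every normalized $\Rc$.

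\medskip
{\bf Step 2:} this module is projective. Let $\mathfrak m=(p_1,\ldots,p_d)$ be the maximal ideal of $Z_d$ at $\chi$. Adjoin the parity operator to $H_d$, so that supermodules become ordinary modules, and call the result $H$. Let $\widehat H$ be its $\mathfrak m$-adic completion, which is Noetherian and semiperfect.

The associated graded algebra of $H$ is a crossed product of $\CC[z_1,\ldots,z_d]$ with a finite group. So $H$ has global dimension at most $d$ \cite[7.5.6 and 7.6.18]{MR01}. By flatness, $M/\mathfrak mM$ has projective dimension at most $d$ over $\widehat H$.

The module $M$ is free of finite rank over the completion of $Z_d$, so $p_1,\ldots,p_d$ is a regular sequence on $M$. Each $p_i$ kills every simple $\widehat H$-module $L$. Applying the long exact sequence $d$ times, we get an embedding
$$\mathrm{Ext}^1_{\widehat H}(M,L)\hookrightarrow\mathrm{Ext}^{d+1}_{\widehat H}(M/\mathfrak mM,L)=0 .$$
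Thus $M$ is a projective $\widehat H$-module.

\medskip
{\bf Step 3.} Let $M_t$ be the module given by $\Rc_t$. The quotients $M_t/\mathfrak mM_t$ form a continuous family of projective modules over the finite-dimensional algebra $H/\mathfrak mH$, on a fixed vector space. A module without self-extensions has an open orbit in the variety of module structures. So the isomorphism class of $M_t/\mathfrak mM_t$ is locally constant, and hence constant. By projectivity, an isomorphism of the quotients lifts to an even isomorphism $M_0\to M_1$.

This isomorphism commutes with the $z_i$ and $c_i$, and by \eqref{eq:tau} it intertwines the $\Phi_i$. Taking all $\chi$ and $\nu$ together gives the elements $g_d$ of Lemma~\ref{lem:twist}.
\end{proof}

\begin{proposition}\label{prop:generic}
If $2\xi\notin\ZZ$, there is a good equivalence $\Pol_{X_\xi}(\YQ)\simeq\Pol_{\ZZ}(\YA)$.
\end{proposition}
\begin{proof}
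Since $X_\xi=X_{-\xi}$, we may assume $\operatorname{Im}\xi\geqslant0$. The ray $\xi_t=\xi+\sqrt{-1}\,t$, $t\geqslant0$, avoids $\frac12\ZZ$. Near integer values of $x$ and $y$ define
$$u_t(x)=\left((x+\xi_t)^2-\tfrac14\right)^{1/2},\qquad \gamma_t(x,y)=\left(1-(x+y+2\xi_t)^{-2}\right)^{1/2}.$$
The radicands are holomorphic and nonzero there. Choose the branches continuously in $t$, so that $u_t(x)-x-\xi_t\to0$ and $\gamma_t\to1$ as $t\to\infty$. Then
\begin{equation}\label{eq:res}
\gamma_t(x,x)\,u_t'(x)=1,
\end{equation}
because the left side has square $1$ and tends to $1$. With $\Rc$ the matrix of case (Q), put
$$\Rc_t(x,y)=\gamma_t(x,y)^{-1}\Rc(u_t(x),u_t(y)).$$
This is a local R-matrix of type A on $\ZZ$. By \eqref{eq:rho}, its scalar is $1-(x-y)^{-2}$. The numbers $u_t(k)^2$, $k\in\ZZ$, are distinct and nonzero. So the only pole of $\Rc_t$ is along $x=y$, and by \eqref{eq:res} the residue is $-1$. Thus $\Rc_t$ is normalized. As $t\to\infty$ it tends to $\mathsf{P}-(x-y)^{-1}$. Theorem~\ref{thm:rigid}, applied to the interval $[0,\infty]$, gives $\cP(\Rc_0)\simeq\Pol_\ZZ(\YA)$.

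Finally, $X_\xi$ is the disjoint union of $X^+=u_0(\ZZ)$ and $-X^+$. A family of matrices indexed by $(X^+)^d$ has a unique extension to $X_\xi^d$ that supercommutes with the $c_i$. By \eqref{eq:K}, the extension commutes with the $\Phi_i$ if and only if the original family does. So restriction to $(X^+)^d$ identifies $\cS_d(\Rc|_{X_\xi})$ with $\cS_d(\Rc_0)$, compatibly with tensor products.
\end{proof}

\begin{proposition}\label{prop:trig}
If $\xi\in\{0,\frac12\}$ or $q^{4\xi}\notin q^{2\ZZ}$, there is a good equivalence $\Pol_{X_\xi}(\YQ)\simeq\Pol_{X_\xi}(\UQ)$.
\end{proposition}
\begin{proof}
Let $X$ be the orbit $X_\xi$ of case (Q), and let $\Sigma=\pm\xi+\ZZ$. Put $\phi(x)=\sinh(hx)/(hx)$, an entire function of $h$ and $x$. Call $h\in\CC$ \emph{admissible} if $\phi$ has no zero on $\Sigma+\Sigma$. Both $0$ and $\log q$ are admissible, and only countably many numbers are not. Choose a simple path of admissible numbers from $0$ to $\log q$.

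Write $s^2=u^2+\frac14$ and $t^2=v^2+\frac14$, and define
\begin{gather*}
A(u)^2=\frac{\cosh(h(s+\frac12))\cosh(h(s-\frac12))}{\cosh h},\qquad
B(u)^2=\frac{\phi(s+\frac12)\phi(s-\frac12)}{\cosh h},\\
\gamma(u,v)^2=\prod_{\pm}\frac{\phi(s\pm t+1)\phi(s\pm t-1)}{\phi(s\pm t)^2}.
\end{gather*}
The right sides are even in $s$ and $t$, so they are functions of $u^2$ and $v^2$. Since $\phi(2x)=\phi(x)\cosh(hx)$, admissibility makes them holomorphic and nonzero at the points of $X$ and $X^2$. Take the square roots continuously along the path, with value $1$ at $h=0$. They are even in $u$ and $v$, and $\gamma$ is symmetric.

Set $z(u)=(A(u)-huB(u))^2$. We have $A^2-h^2u^2B^2=1$. Therefore $z(-u)=z(u)^{-1}$, and
$$z+z^{-1}=\frac{2\cosh(2hs)}{\cosh h},\qquad z-z^{-1}=-4huAB,\qquad \frac{z'}{z}=-\frac{2h\,\phi(2s)}{AB\cosh h}.$$
Let $h\neq0$. For $s,t\in\Sigma$, admissibility shows that $\cosh(2hs)=\cosh(2ht)$ only if $s=\pm t$. So these formulas show that $z$ is a bijection from $X$ to the orbit $X_\xi$ of case $(\mathrm{Q}_{e^h})$. It respects the involutions and is a local isomorphism at each point of $X$.

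With $\Rc$ the matrix of case $(\mathrm{Q}_{e^h})$, put
$$\Rc_h(u,v)=\gamma(u,v)^{-1}\Rc(z(u),z(v)).$$
This is a local R-matrix of type Q on $X$. It has the same scalar as $\Rc^{\mathrm{rat}}$, by \eqref{eq:rho} and the identity
$$\cosh(2hs)-\cosh(2ht)=2h^2(s^2-t^2)\phi(s-t)\phi(s+t).$$
The germs $(u^2-v^2)\Rc_h$ are holomorphic and depend continuously on $h$. Since $z=1-2hu+O(h^2)$, they extend continuously to $h=0$, with $\Rc_0=\Rc^{\mathrm{rat}}$.

By \eqref{eq:Rcheck}, the residue of $\Rc_h$ along $u=v$ is a scalar. Comparing double poles in \eqref{eq:unit} shows that its square is $1$, so by continuity it is $-1$. Hence $\Rc_h-\Rc^{\mathrm{rat}}$ has no pole along $u=v$. By \eqref{eq:equiv} it has none along $u=-v$ either. The family is therefore normalized and continuous. Now apply Theorem~\ref{thm:rigid} and Proposition~\ref{prop:local}.
\end{proof}

\section{A Localization Theorem}\label{se:loc}

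This section is independent of the preceding ones. Let $\cT$ be a full subcategory of the finite-dimensional modules over a Hopf superalgebra with bijective antipode. We assume that it contains $\CC$ and is closed under direct sums, subquotients, tensor products and both duals. Tensoring with a nonzero object is then exact and faithful.

\begin{definition}
An \emph{order} in $\cT$ is a full subcategory $\cP$ which contains $\CC$, is closed under direct sums, subquotients and tensor products, and for which
$$\cI_M=\{P\in\cP\mid M\otimes P\in\cP\}$$
contains a nonzero object for every $M\in\cT$.
\end{definition}

An \emph{ideal} is a nonzero full subcategory of $\cP$ closed under direct sums, subquotients and right tensor multiplication by $\cP$. Each $\cI_M$ is an ideal, and $\cI_M\cap\cI_N=\cI_{M\oplus N}$. A \emph{module functor} on an ideal $\cI$ is an exact linear functor $G:\cI\to\cT$ with natural, associative and unital isomorphisms $G(P)\otimes Q\cong G(P\otimes Q)$ for $P\in\cI$ and $Q\in\cP$. Morphisms of module functors are the natural transformations that respect these isomorphisms.

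\begin{lemma}\label{lem:descent}
Let $\cI$ be an ideal of an order $\cP$ in $\cT$.
\begin{enumerate}
\item For $M,N\in\cT$, each morphism $g:M\otimes-\to N\otimes-$ of module functors on $\cI$ equals $f\otimes1$ for a unique $f:M\to N$.
\item Each module functor $G$ on $\cI$ is isomorphic to $M\otimes-$ for some $M\in\cT$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a nonzero $P\in\cI$. The evaluation $\mathrm{ev}:P\otimes P^\vee\to\CC$ is surjective.

(1) Choose a nonzero $Q\in\cI_{P^\vee\otimes P}$. Then $\mathrm{ev}\otimes1:P\otimes(P^\vee\otimes P\otimes Q)\to P\otimes Q$ is a morphism in $\cI$. On its source and on its target, $g$ has the form $g_P\otimes1$. We apply naturality and cancel $Q$. The result is
$$h\otimes1_P=g_P\circ(1_M\otimes\mathrm{ev}\otimes1_P),\qquad\text{where }h=(1_N\otimes\mathrm{ev})\circ(g_P\otimes1_{P^\vee}).$$
So $h$ vanishes on the kernel of $1_M\otimes\mathrm{ev}$, and $h=f\circ(1_M\otimes\mathrm{ev})$ for some $f$. It follows that $g_P=f\otimes1_P$. This equation determines $f$. Considering $P\oplus P'$ shows that $f$ does not depend on $P$.

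(2) Let $f:P_1\otimes N_1\to P_2\otimes N_2$ be a morphism, with $P_i\in\cI$ and $N_i\in\cT$. For $Q\in\cI_{N_1\oplus N_2}$ we identify $G(P_i\otimes N_i\otimes Q)$ with $G(P_i)\otimes N_i\otimes Q$. By (1) there is a unique morphism
$$\widetilde G(f):G(P_1)\otimes N_1\to G(P_2)\otimes N_2$$
such that $\widetilde G(f)\otimes1_Q=G(f\otimes1_Q)$ for all these $Q$. The operation $\widetilde G$ extends $G$. It respects composition, exact sequences, and right tensor multiplication by morphisms of $\cT$. Indeed, each of these properties can be tested after tensoring with one suitable nonzero $Q$, where it becomes a property of $G$.

Let $K$ be the kernel of $\mathrm{ev}$, and let $\delta=\mathrm{ev}\otimes\mathrm{incl}$. The sequence
$$P\otimes(P^\vee\otimes K)\xrightarrow{\ \delta\ }P\otimes P^\vee\xrightarrow{\ \mathrm{ev}\ }\CC\longrightarrow0$$
is exact. Define $M$ to be the cokernel of $\widetilde G(\delta)$. For $Q\in\cI$, tensor the sequence on the right with $Q$ and apply $\widetilde G$. This shows that $\widetilde G(\mathrm{ev}\otimes1_Q)$ induces an isomorphism $M\otimes Q\to G(Q)$. By the properties of $\widetilde G$, these isomorphisms form a morphism of module functors.
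\end{proof}

\begin{theorem}\label{thm:loc}
Let $\cP\subseteq\cT$ and $\cP'\subseteq\cT'$ be orders. Every linear monoidal equivalence $\Psi:\cP\to\cP'$ extends to a linear monoidal equivalence $\widetilde\Psi:\cT\to\cT'$.
\end{theorem}
\begin{proof}
For $M\in\cT$, the rule $\Psi(P)\mapsto\Psi(M\otimes P)$ is a module functor on the ideal $\Psi(\cI_M)$. Lemma~\ref{lem:descent}(2) gives an object $\widetilde\Psi(M)$ and an isomorphism of module functors
\begin{equation}\label{eq:beta}
\beta_M:\widetilde\Psi(M)\otimes\Psi(P)\longrightarrow\Psi(M\otimes P),\qquad P\in\cI_M .
\end{equation}
For $M\in\cP$ we take $\widetilde\Psi(M)=\Psi(M)$, with $\beta_M$ the tensor structure of $\Psi$.

By Lemma~\ref{lem:descent}(1), morphisms $M\to N$ and morphisms $\widetilde\Psi(M)\to\widetilde\Psi(N)$ both correspond to morphisms $M\otimes-\to N\otimes-$ of module functors on $\cI_{M\oplus N}$. The correspondences are compatible with restriction to smaller ideals, and hence with composition. So $\widetilde\Psi$ is a fully faithful functor. Given $M'\in\cT'$, apply the same construction to $\Psi^{-1}$ to obtain $M\in\cT$. Then $\widetilde\Psi(M)$ and $M'$ define isomorphic module functors on some ideal, so they are isomorphic. Thus $\widetilde\Psi$ is an equivalence.

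For $P\in\cI_{N\oplus(M\otimes N)}$ we have isomorphisms
$$\widetilde\Psi(M)\otimes\widetilde\Psi(N)\otimes\Psi(P)\xrightarrow{\beta_M(1\otimes\beta_N)}\Psi(M\otimes N\otimes P)\xleftarrow{\beta_{M\otimes N}}\widetilde\Psi(M\otimes N)\otimes\Psi(P).$$
By Lemma~\ref{lem:descent}(1), they come from a natural isomorphism $\widetilde\Psi(M)\otimes\widetilde\Psi(N)\to\widetilde\Psi(M\otimes N)$. The associativity axiom for $L,M,N$ can be tested after tensoring with a suitable nonzero $\Psi(P)$. Both composites then equal $\beta_{L\otimes M\otimes N}^{-1}\beta_L(1\otimes\beta_M)(1\otimes1\otimes\beta_N)$. The unit axiom is checked in the same way.
\end{proof}

\section{Denominators}\label{se:den}

In this section we show that the polynomial modules form an order in the rational ones. We find denominators for $\YA$, carry them to the generic orbits of the queer superalgebras, and reach the exceptional orbits by specialization.

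\begin{lemma}\label{lem:hook}
In each of the three cases, let $z$ lie in a generic orbit $X$. There are nonzero $P,P'\in\Pol_X(U)$ such that $V(z)^\vee\otimes P$ and $P'\otimes V(z)^*$ lie in $\Pol_X(U)$.
\end{lemma}
\begin{proof}
Consider case (A) first. For a finite-dimensional right $H_d$-module $M$, put
$$F(M)=M\otimes_{H_d}\TT_d=M\otimes_{\CC\mathfrak{S}_d}V^{\otimes d}.$$
By \eqref{eq:induced}, $\TT_d$ is a finitely generated projective $H_d$-module. So if $M$ is simple, then $F(M)$ is simple or zero over $\cS_d=\End_{H_d}(\TT_d)$, and hence over $U$.

Take the partition $\lambda=((n+1)^n,n)$ of $d=n^2+2n$. Let $M$ be the Specht module of shape $\lambda$, with $z_i$ acting as $z-\sum_{j<i}(j\ i)$. All eigenvalues of the $z_i$ lie in $z+\ZZ=X$. Let $M'$ be the restriction of $M$ to the copy of $H_{d-1}$ on the last $d-1$ indices. It is simple, because $z_2$ acts as $z-s_1$. The natural surjection
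$$V(z)\otimes F(M')=M\otimes_{H_1\otimes H_{d-1}}\TT_d\longrightarrow F(M)$$
corresponds to a morphism $F(M')\to V(z)^\vee\otimes F(M)$.

We compare dimensions. Suppose that a partition consists of the $n\times n$ square, a partition $\mu$ to its right, and the transpose of a partition $\nu$ below it, where $\mu$ and $\nu$ have at most $n$ parts. By \cite[Theorem~6.20]{BR87}, the corresponding $\mathfrak{gl}_{n|n}$-module has character $s_\mu(x)s_\nu(y)\prod_{i,j}(x_i+y_j)$. So $\dim F(M)=2^{n^2}$. The shape $\lambda$ has two removable boxes, and each contributes $n2^{n^2}$ to $\dim F(M')$. Our morphism is therefore a nonzero map from a simple module to a module of the same dimension. It is an isomorphism, and we take $P=F(M)$.

For the other two cases we use Propositions~\ref{prop:generic} and \ref{prop:trig}. It suffices to show the following for a good equivalence $\Psi$ of polynomial categories: if $N$, $P$ and $Q=N^\vee\otimes P$ are polynomial, then so is $\Psi(N)^\vee\otimes\Psi(P)$. The evaluation $N\otimes Q\to P$ is nonzero on $N\otimes Q_0$ for every nonzero submodule $Q_0\subseteq Q$. This property is preserved by $\Psi$. So the induced map $\Psi(Q)\to\Psi(N)^\vee\otimes\Psi(P)$ is injective. It is bijective because $\Psi$ preserves dimensions.

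To obtain $P'$, let $z_i$ act as $z+\sum_{j>i}(i\ j)$, and reverse the order of all tensor products.
\end{proof}

\begin{lemma}\label{lem:special}
Let $X$ be any union of orbits, $z_0\in X$ and $k\geqslant1$. There are nonzero $P,P'\in\Pol_X(U)$ such that
$$V_k(z_0)^\vee\otimes N\otimes P\quad\text{and}\quad P'\otimes N\otimes V_k(z_0)^*$$
lie in $\Pol_X(U)$ for all $N\in\Pol_X(U)$.
\end{lemma}
\begin{proof}
We construct $P$. Reversing all tensor products gives $P'$.

Let $\mathbb K$ be the algebraic closure of $\CC((y))$, and put $z=z_0+y$. The superalgebra $U$ and the relation defining the orbits are defined over $\mathbb{Q}(q)$, and $\mathbb K$ is isomorphic to $\CC$ over this field. So the preceding results hold over $\mathbb K$. The exceptional orbits consist of numbers algebraic over $\mathbb{Q}(q)$. Hence the orbit $X'$ of $z$ is generic. It contains no element of $\CC$, since $z$ is transcendental over $\CC$. The polynomials \eqref{eq:num} are monic in each variable. So the points of $X'$ are integral over $\CC[[y]]$, they are units in case $(\mathrm{Q}_q)$, and they reduce to points of $X$.

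By Lemma~\ref{lem:hook}, there is a nonzero $P_{\mathbb K}\in\Pol_{X'}$ with $V(z)^\vee\otimes P_{\mathbb K}\in\Pol_{X'}$. We may take $P_{\mathbb K}$ simple. Up to parity, it is then a subquotient of a product of vector representations with parameters in $X'$. All these data are defined over $\CC((\varpi))$, where $\varpi^e=y$ for some $e\geqslant1$. Put $\Lambda=\CC[[\varpi]]$. The standard lattice in the product induces a $U$-stable $\Lambda$-lattice $P_\Lambda$ in $P_{\mathbb K}$. Its reduction $P_0=P_\Lambda/\varpi P_\Lambda$ is nonzero, and it lies in $\Pol_X(U)$ by Proposition~\ref{prop:local}.

Let $N\in\Pol_X(U)$. We may assume that it has a single degree. Consider the lattice
$$L=V(z)_\Lambda^\vee\otimes_\Lambda N_\Lambda\otimes_\Lambda P_\Lambda .$$
Over $\mathbb K$, the last two factors can be interchanged by Proposition~\ref{prop:decouple}. So $L_{\mathbb K}$ is polynomial of some degree $d$, with parameters in $X\cup X'$. By Theorem~\ref{thm:dc}, $U$ acts on $L$ through $\cS_d$. The eigenvalues of $Z_d$ on $L/\varpi L$ are the reductions of its eigenvalues on $L_{\mathbb K}$. Proposition~\ref{prop:local} now shows that
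\begin{equation}\label{eq:lattice}
L/\varpi^mL\in\Pol_X(U)\qquad\text{for all }m.
\end{equation}

Let $\mathcal R\subseteq U^*$ be the algebra of matrix coefficients of $\Pol_X(U)$. A finite-dimensional module lies in $\Pol_X(U)$ if and only if its matrix coefficients lie in $\mathcal R$. Let $C\subseteq\mathcal R$ be the coefficient space of $P_0$. Take matrix coefficients $\sum a_i\varpi^i$ of $V(z)_\Lambda^\vee$ and $\sum p_j\varpi^j$ of $P_\Lambda$. Taking the reductions of $P_\Lambda$ modulo powers of $\varpi$ shows that all $p_j$ lie in $\mathcal R$, and the possible $p_0$ span $C$. By \eqref{eq:lattice},
$$a_mbp_0+\sum_{i<m}a_i\,b\,p_{m-i}\in\mathcal R\qquad\text{for all }b\in\mathcal R .$$
Multiplying on the right by $C^m$ and using induction on $m$, we get $a_m\mathcal R\,C^{m+1}\subseteq\mathcal R$. The matrix coefficients of $V_k(z_0)^\vee$ are spanned by the $a_m$ with $m<ek$. Thus $P=P_0^{\otimes ek}$ has the required property.
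\end{proof}

\begin{theorem}\label{thm:order}
In each of the three cases, and for each union of orbits $X$, the category $\Pol_X(U)$ is an order in $\Rat_X(U)$.
\end{theorem}
\begin{proof}
Write $\cP=\Pol_X(U)$. Let $\mathcal D$ consist of those $M\in\Rat_X(U)$ for which there is a nonzero $P\in\cP$ with $M\otimes N\otimes P\in\cP$ for all $N\in\cP$. We show that $\mathcal D=\Rat_X(U)$.

Clearly $\mathcal D$ contains $\cP$ and is closed under subquotients. If $P_1,P_2$ serve for $M_1,M_2$, then $P_2\otimes P_1$ serves for both $M_1\oplus M_2$ and $M_1\otimes M_2$. So Lemma~\ref{lem:special} gives $N^\vee\in\mathcal D$ for every $N\in\cP$. In the same way, the other half of that lemma gives a nonzero $P'\in\cP$ with $P'\otimes N^*\in\cP$. Since $N^*$ embeds in $(P')^\vee\otimes P'\otimes N^*$, we also have $N^*\in\mathcal D$.

Now let $M\in\mathcal D$, and choose a nonzero $P\in\cP$ with $N=M\otimes P\in\cP$. Then $M$ is a submodule of $N\otimes P^*$ and a quotient of $N\otimes P^\vee$. Hence $M^\vee$ is a quotient of $P\otimes N^\vee$, and $M^*$ is a submodule of $P\otimes N^*$. So $\mathcal D$ is closed under both duals.
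\end{proof}

\section{The Tensor Equivalences}\label{se:main}

We can now prove the main theorem. Put
$$\mathcal{A}_n=\Rat_{\ZZ}(\YA),\qquad \mathcal{B}_n=\Rat_{X_{1/2}}(\YQ),\qquad \mathcal{C}_n=\Rat_{X_0}(\YQ).$$

\begin{theorem}\label{thm:main}
Let $n\geqslant1$, and let $q\in\CC^\times$ not be a root of unity. There are the following equivalences of tensor categories. Each preserves characters, commutes with parity change, and matches the vector representations.
\begin{enumerate}
\item For $U=\YA$, $\YQ$ or $\UQ$, we have $\Rat(U)\simeq\boxtimes_X\Rat_X(U)$, where $X$ runs over all orbits.
\item For $U=\YQ$ or $\UQ$ and every generic orbit $X$, we have $\Rat_X(U)\simeq\mathcal{A}_n$.
\item $\Rat_{\pm X_{1/2}}(\UQ)\simeq\mathcal{B}_n$ and $\Rat_{\pm X_0}(\UQ)\simeq\mathcal{C}_n$, for either sign.
\end{enumerate}
In particular, the decompositions \eqref{eq:intro} hold.
\end{theorem}
\begin{proof}
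Propositions~\ref{prop:decouple}, \ref{prop:generic} and \ref{prop:trig} give the corresponding good equivalences of polynomial categories, except for the orbits $-X_0$ and $-X_{1/2}$. For these we use that $R(-u,-v)=R(u,v)$ in case $(\mathrm{Q}_q)$. Hence $T(u)\mapsto T(-u)$ is a Hopf automorphism of $\UQ$, and it interchanges $V_k(z)$ and $V_k(-z)$.

By Theorem~\ref{thm:order}, each polynomial category is an order in the corresponding rational category. Also $\boxtimes_X\Pol_X(U)$ is an order in $\boxtimes_X\Rat_X(U)$. Indeed, each object of the latter is a subquotient of a single outer tensor product, and we can choose a denominator in each factor. Theorem~\ref{thm:loc} therefore extends all the equivalences.

The extensions commute with $\Pi$, which is tensoring with the polynomial module $\Pi\CC$. Finally, \eqref{eq:beta} gives $\operatorname{ch}\widetilde\Psi(M)\cdot\operatorname{ch}P=\operatorname{ch}M\cdot\operatorname{ch}P$ for a nonzero $P$. Characters lie in an integral domain, so $\operatorname{ch}\widetilde\Psi(M)=\operatorname{ch}M$.
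\end{proof}

Since there are continuum many generic orbits in each case, we obtain the following.

\begin{corollary}
The tensor category $\Rat(\UQ)$ is equivalent to $\Rat(\YQ)\boxtimes\mathcal{B}_n\boxtimes\mathcal{C}_n$. Up to an equivalence preserving characters, it does not depend on $q$.
\end{corollary}

The theorem also provides a substitute for the missing shift automorphism. For $s\notin\frac12\ZZ$, write $V\langle s\rangle$ for the $\YQ$-module $V(z)$ with $z^2=s^2-\frac14$. It is well defined up to parity, since $J$ gives an isomorphism $V(-z)\cong\Pi V(z)$.

\begin{corollary}
Let $\xi$ and $\xi+a$ lie outside $\frac12\ZZ$. There is a character-preserving tensor equivalence
$$\Rat_{X_\xi}(\YQ)\simeq\Rat_{X_{\xi+a}}(\YQ)$$
which takes $V\langle s\rangle$ to $V\langle s+a\rangle$, up to parity, for all $s\in\xi+\ZZ$.
\end{corollary}
\begin{proof}
If $\operatorname{Im}\xi<0$, the proof of Proposition~\ref{prop:generic} works equally well with the ray $\xi-\sqrt{-1}\,t$. So for every $\xi\notin\frac12\ZZ$, the equivalence with $\mathcal{A}_n$ can be chosen to take $V\langle\xi+k\rangle$ to $V(k)$. Compose the equivalence for $\xi$ with the inverse of the one for $\xi+a$.
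\end{proof}

\begin{remark}
Genericity cannot be dropped from Theorem~\ref{thm:main}(2). The simple object $V(0)$ of $\mathcal{B}_n$ is isomorphic to its parity shift. No simple object of $\mathcal{A}_n$ has this property, because its highest weight space for $\mathfrak{gl}_{n|n}$ is one-dimensional \cite{Zh96}. So no equivalence between $\mathcal{B}_n$ and $\mathcal{A}_n$ commutes with $\Pi$.
\end{remark}

\end{document}
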